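\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{(-\Delta)^s}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}
\title[The fractional Serrin theorem for measurable sets]{Serrin's theorem for the fractional Laplacian without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

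\begin{abstract}
We prove that balls are the only measurable sets that are critical, under a volume constraint, for the torsional rigidity of the fractional Laplacian. The same holds for the Riesz capacity, where the overdetermined problem is the nonlocal one-phase (Bernoulli) problem in the whole space. Both results hold for all $n\ge2$ and $s\in(0,1)$. The set need not be open, connected, minimizing or of finite perimeter, and no density bound is imposed. The proof replaces the corner point lemma of the moving plane method by an integral identity, and rules out degenerate boundary points by a perimeter estimate for monotone solutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An overdetermined boundary condition restricts a domain in two ways. Locally it forces smoothness, and globally it forces symmetry. Most theorems of either kind require some regularity of the domain to begin with. For the fractional Laplacian, we show that symmetry, and with it smoothness, requires none.

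\subsection{The overdetermined problem of Serrin}

We start from two questions on the Laplacian.

\smallskip
\noindent\textbf{Question 1}: \emph{Suppose that $-\Delta u=1$ in a bounded set $\Omega$, with $u=0$ and $|\nabla u|=c$ on $\partial\Omega$ in a weak sense. If nothing is known about $\partial\Omega$, must $\Omega$ be a ball?}

\smallskip
\noindent\textbf{Question 2}: \emph{Must a set be a ball if the gradient of its capacitary potential has constant length on the boundary, again in a weak sense?}
\smallskip

For smooth domains, these are theorems of Serrin and Weinberger \cite{Se,We} and of Reichel \cite{Re}. Question 1 was later answered for $C^1$ domains \cite{Vo} and for domains with a corner or cusp \cite{Pr}. Figalli and Zhang \cite{FZ} settled it for indecomposable sets of finite perimeter with an upper density bound on the perimeter; see also \cite{DR} for Lipschitz domains. A model for such results is the theorem of Delgadino and Maggi \cite{DM}, which describes all volume-constrained critical points of the perimeter. For nonlocal curvatures with integrable kernels, rigidity among measurable sets is due to Bucur and Fragal\`a \cite{BF}.

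\subsection{Nonlocal overdetermined problems}

With $d_\Omega$ the distance to $\partial\Omega$, the fractional version of Serrin's problem is
\begin{equation}\label{serrin}
\Ls u=1\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,\qquad u/d_\Omega^s=c\ \text{ on }\partial\Omega .
\end{equation}
After the work \cite{DG} on the case $n=2$, $s=\frac12$, Fall and Jarohs \cite{FJ} proved that a bounded $C^2$ solution domain is a ball. Soave and Valdinoci \cite{SV} treated the exterior problem. These proofs use moving planes and a corner point lemma, and they depend on the smoothness of $\partial\Omega$.

Locally, \eqref{serrin} is the one-phase problem of Caffarelli, Roquejoffre and Sire \cite{CRS}. Its regularity theory has three parts.
\begin{itemize}
\item[(i)] Flat free boundaries are $C^{1,\alpha}$ \cite{DSS,RW}.
\item[(ii)] They are then $C^\infty$. Barrios, Ros-Oton and Weidner \cite{BRW} proved that $C^{2,\alpha}$ implies $C^\infty$ for general stable operators with smooth kernels. Lyu \cite{Ly} closed the gap from $C^{1,\alpha}$ for $\Ls$, extending the case $s=\frac12$ of \cite{DS}.
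\item[(iii)] For \emph{minimizers}, the singular set is small \cite{EKPSS}.
\end{itemize}
Parts (i) and (ii) reduce \eqref{serrin} to the smooth case when $\partial\Omega$ is flat near each of its points. A general critical set need not be flat a priori. It could have conical points, or degenerate points at which $u$ vanishes faster than $d_\Omega^s$. Even finiteness of the perimeter, which for the Laplacian is built into the equation, is not given. To our knowledge, no rigidity theorem allowing such points was available.

\subsection{Main results}

Throughout, $n\ge2$ and $s\in(0,1)$. We write $\cE(v)=\cE(v,v)$, where
\[
\cE(v,w)=\frac{c_{n,s}}2\iint\frac{(v(x)-v(z))(w(x)-w(z))}{|x-z|^{n+2s}}\,dx\,dz
\]
is the form of $\Ls$, and $\dot H^s=\{v\in L^{2n/(n-2s)}(\R^n):\cE(v)<\infty\}$. For a measurable set $E$ with $0<|E|<\infty$, the torsional rigidity and the capacity are
\begin{align*}
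T_s(E)&=\sup\Big\{2\int v-\cE(v):\ v\in\dot H^s,\ v=0\text{ a.e. in }\R^n\setminus E\Big\},\\
\Capa_s(E)&=\inf\big\{\cE(v):\ v\in\dot H^s,\ v=1\text{ a.e. in }E\big\}.
\end{align*}
Let $J$ be one of them. We call $E$ \emph{critical for $J$} if
\[
\frac{d}{dt}\Big|_{t=0}J\big((\mathrm{id}+t\xi)(E)\big)=0\quad\text{for all }\xi\in C_c^\infty(\R^n;\R^n)\text{ with }\int_E\dvg\xi=0 .
\]
The derivative exists whenever $J(E)<\infty$. By the Hadamard formula \cite{DFW}, a smooth bounded domain is critical for $T_s$ exactly when \eqref{serrin} is solvable. Criticality is thus a weak form of the overdetermined condition that makes sense for every set.

\begin{theorem}\label{thmT}
Let $E\subset\R^n$ be measurable, with $|E|<\infty$ and $T_s(E)>0$. If $E$ is critical for $T_s$, then $E$ is a ball up to a set of measure zero.
\end{theorem}

The condition $T_s(E)>0$ only says that the torsion function is not identically zero. The next result answers the nonlocal form of Question 2.

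\begin{theorem}\label{thmC}
Let $E\subset\R^n$ be measurable, with $0<|E|<\infty$ and $\Capa_s(E)<\infty$. If $E$ is critical for $\Capa_s$, then $E$ is a ball up to a set of measure zero.
\end{theorem}

If $v$ is the capacitary potential of a critical set, then $1-v$ is an entire weak solution of the one-phase problem studied in \cite{CRS,BRW}. Theorem \ref{thmC} shows that these solutions are radial, and in particular that their free boundaries are smooth.

In classical terms, our proof allows corners, cusps, or any other small singular set.

\begin{corollary}\label{cor}
Let $\Omega\subset\R^n$ be open, bounded and nonempty. Let $S\subset\partial\Omega$ be closed with $\cH^{n-1}(S)=0$, and assume that $\Omega$ is a $C^2$ domain near each point of $\partial\Omega\setminus S$. If $u\in C^s(\R^n)$ solves \eqref{serrin} for some $c>0$, with the last condition required only on $\partial\Omega\setminus S$, then $\Omega$ is a ball.
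\end{corollary}

\subsection{Ideas of the proof}

A Weiss-type monotonicity formula \cite{Wei,Al} singles out a compact set $\Sigma$ of \emph{degenerate} points, where $u=o(r^s)$ and the positive phase has density one. We have no control on the perimeter near $\Sigma$. Away from $\Sigma$, the stratification argument of Cheeger and Naber \cite{CN} applies, much as it does for minimizers \cite{EKPSS}. It shows that a smooth truncation $w$ of $u$ at height $\eps$ nearly solves a semilinear equation: for a suitable function $f_\eps$,
\begin{equation}\label{idea}
\int_{\text{away from }\Sigma}|\nabla w|\,\big|\Ls w-f_\eps(u)\big|\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
The constancy of $u/d_\Omega^s$ is what makes one function $f_\eps$ work along the whole boundary.

Next we cut the superlevel sets into parallel segments, and translate those whose midpoint lies beyond a given hyperplane. The resulting first variation is a sum of terms of one sign, and it is bounded by \eqref{idea}. This is a localized, infinitesimal form of the continuous Steiner symmetrization of Brock \cite{Br}. Symmetrization of this kind was applied to overdetermined problems in \cite{BH}, and to interaction energies in \cite{CHVY}, from which we take the sign of the interaction between two segments. The outcome is that a moving plane passes through all nondegenerate singularities, and can only be stopped by $\Sigma$.

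Finally we show that $\Sigma$ is empty. Beyond a supporting hyperplane of $\Sigma$ the solution is monotone, and this makes the boundary smooth there. Moving planes were used to obtain smoothness in \cite{HHW}. The quotients $\partial_iu/\partial_eu$ then solve a weighted equation with a Neumann condition, which is also the central object in \cite{BRW,DS}. We use it to bound the perimeter by the \emph{square} of the size of the solution, in the spirit of the estimates for stable solutions in \cite{CSV,KaW}. At a degenerate point the size tends to zero, so the zero set disappears from one half of the normalized blow-up. The frequency formula of Kriventsov and Weiss \cite{KW}, adapted to our setting, then gives a contradiction.

\subsection{Outline}
Section \ref{s2} contains the monotonicity formula, the optimal regularity and the blow-up analysis. In Section \ref{s3} we prove \eqref{idea}, and in Section \ref{s4} we move the planes. Section \ref{s5} deals with monotone solutions, and Section \ref{s6} completes the proofs.

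\section{Preliminaries}\label{s2}

\subsection{The extension}

We write $X=(x,y)\in\R^n\times[0,\infty)$ and identify $\R^n$ with $\{y=0\}$. The ball $B_r(x)$ lies in $\R^n$, $B_r^+(x)$ is the corresponding upper half-ball, and $\partial^+B_r(x)$ is its curved boundary. Set
\[
a=1-2s,\qquad \gamma_s=2^{1-2s}\Gamma(1-s)/\Gamma(s),\qquad dm=\gamma_s^{-1}y^a\,dX .
\]
On hypersurfaces, $dm$ is the weighted area. Sobolev spaces in the half-space refer to $m$. The Caffarelli--Silvestre extension \cite{CS} is a convolution with a radially decreasing kernel, and satisfies $\int\nabla\Ext v\cdot\nabla\Phi\,dm=\cE(v,\Phi(\cdot,0))$.

We call a function \emph{harmonic} at a point if its even reflection solves $\dvg(|y|^a\nabla U)=0$ near that point, and define subharmonic functions likewise. We freely use the Harnack and mean value inequalities, the Hopf lemma, and two regularity facts \cite{FKS,STV}. Harmonic functions are smooth. A function that is harmonic in $\{y>0\}$ and vanishes on an open subset of $\R^n$ is, near that subset, $y^{2s}$ times a smooth function.

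A field $\Xi\in C_c^\infty(\R^{n+1};\R^{n+1})$ is \emph{admissible} if it is tangent to $\R^n$, and $\xi$ then denotes its restriction to $\R^n$. Put
\[
\cB(U;\Xi)=\int\Big(|\nabla U|^2\,y^{-a}\dvg(y^a\Xi)-2\nabla U\cdot D\Xi\,\nabla U\Big)dm .
\]
In a region where $U$ is harmonic, with inner normal $\mathbf n$, this integral equals the flux
\begin{equation}\label{flux}
\int_{\text{boundary}}\Big(2(\Xi\cdot\nabla U)\,\partial_{\mathbf n}U-|\nabla U|^2\,\Xi\cdot\mathbf n\Big)dm .
\end{equation}

\subsection{The monotonicity formula}

Let $U\in H^1_{loc}$ be nonnegative and subharmonic, with trace $u$, and let $\chi:\R^n\to\{0,1\}$ be measurable. Assume that
\begin{align}
\int\nabla U\cdot\nabla(U\phi)\,dm&=0&&\text{for all }\phi\in C_c^\infty(\R^{n+1}),\label{outer}\\
\cB(U;\Xi)+\int\chi\dvg\xi\,dx&=0&&\text{for all admissible }\Xi.\label{inner}
\end{align}
For balls centered at a point $x\in\R^n$, define
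\begin{align*}
H(r)&=r^{2s-n-1}\int_{\partial^+B_r}U^2\,dm,& D(r)&=r^{2s-n}\int_{B_r^+}|\nabla U|^2\,dm,\\
I(r)&=r^{2s-n-1}\int_{\partial^+B_r}(r\partial_rU)^2\,dm,& M(r)&=r^{2s-n}\int_{B_r}(1-\chi).
\end{align*}
Radial test functions in \eqref{outer} and radial fields in \eqref{inner} give, for a.e.\ $r$,
\begin{equation}\label{ids}
D=r^{2s-n-1}\int_{\partial^+B_r}U\,r\partial_rU\,dm,\qquad rH'=2D,\qquad r(D-M)'=2I-2sM .
\end{equation}
Set $h(r)=r^{-2s}H(r)$ and
\[
W(x,r)=r^{-2s}(D-sH)+r^{-n}\int_{B_r}\chi=|B_1|+r^{-2s}(D-M-sH).
\]
By \eqref{ids},
\begin{equation}\label{weiss}
W'=\frac{2}{r^{n+2}}\int_{\partial^+B_r}(r\partial_rU-sU)^2dm,\qquad rh'=2W-2r^{-n}\int_{B_r}\chi .
\end{equation}
Since $W(\cdot,r)$ is continuous, $\Theta(x):=W(x,0^+)\in[-\infty,\infty)$ is upper semicontinuous. If $\Theta(x)<0$, then $h(r)\to\infty$. If $\Theta(x)\ge0$, then $rh'\ge-2|B_1|$, and the mean value inequality gives
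\begin{equation}\label{log}
\sup_{B^+_{r/2}(x)}U\le Cr^s\big(h(1)+|\log r|\big)^{1/2}\qquad\text{for }r\le1 .
\end{equation}

\begin{definition}
A pair $(U,\chi)$ is a \emph{solution} if
\begin{itemize}
\item[(S1)] $U\in H^1_{loc}$ is continuous, nonnegative, and harmonic outside $Z:=\{u=0\}\subset\R^n$;
\item[(S2)] $\chi\in\{0,1\}$, $\chi=1$ a.e.\ in $\Omega:=\{u>0\}$, and \eqref{inner} holds;
\item[(S3)] $\Theta\ge0$ on $Z$.
\end{itemize}
We write $F=\partial\Omega$ and $d=\dist(\cdot,F)$.
\end{definition}

By truncation, (S1) implies \eqref{outer} and that $U$ is subharmonic. Solutions are preserved by the rescalings $U_{x,r}=r^{-s}U(x+r\,\cdot)$, $\chi_{x,r}=\chi(x+r\,\cdot)$.

\begin{lemma}\label{critical}
Let $E$ be as in Theorem \ref{thmT} (case \textup{(T)}) or Theorem \ref{thmC} (case \textup{(C)}), and let $v$ be the extremal function. After a dilation of $E$, the following pair is a solution:
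\[
\textup{(T)}\quad U=\Ext v+\frac{\gamma_s}{2s}y^{2s},\ \ \chi=\mathbf 1_E;\qquad\quad \textup{(C)}\quad U=1-\Ext v,\ \ \chi=\mathbf 1_{\R^n\setminus E}.
\]
\end{lemma}

\begin{proof}
By truncation, $v\ge0$ in case (T) and $0\le v\le1$ in case (C). So $U\ge0$, and $\chi=1$ a.e.\ where $u>0$.

\textbf{Step 1: The first variation.} Pull back by $\Phi_t=\mathrm{id}+t\xi$. Then $J(\Phi_t(E))$ is the extremal value of a smooth family of coercive quadratic functionals on a fixed affine space. Its derivative is therefore computed along $v_t=v\circ\Phi_t^{-1}$. By criticality, this derivative equals $\Lambda\int_E\dvg\xi$ for some $\Lambda\in\R$ and all $\xi$. Letting $\xi$ tend to $x$ with bounded gradient, we get $n\Lambda|E|=(n\pm2s)J(E)>0$. After a dilation, $\Lambda=1$.

For $v\in C_c^\infty$, formula \eqref{flux} on $\{y>\eps\}$ shows that $\cB(U;\Xi)$ is the derivative of $\cE(v_t)-2\int v_t$ in case (T), and of $\cE(v_t)$ in case (C). By density this holds for all $v\in\dot H^s$, and \eqref{inner} follows.

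The equation for $v$ gives $\int\nabla U\cdot\nabla\Phi\,dm=0$ for every compactly supported $\Phi\in H^1$ whose trace vanishes a.e.\ on $\{u=0\}$. The choices $\Phi=U\phi$ and $\Phi=\phi\min\{U/\eps,1\}$ give \eqref{outer} and subharmonicity.

\textbf{Step 2: Continuity.} Let $Z_0$ be the support of the measure $\mathbf 1_{\{u=0\}}dx$. Outside $Z_0$, $U$ is harmonic and positive.

A function with zero trace satisfies $D\ge2sH$, by Picone's inequality with $y^{2s}$. The traces on $B_1$ and on $\partial^+B_1$ are compact. Hence $D(r)\ge sH(r)$ whenever $u$ vanishes on a large enough fraction of $B_r$. So $\Theta\ge0$ at every density point of $\{u=0\}$, and by upper semicontinuity on all of $Z_0$. By \eqref{log}, $U$ is continuous and $Z=Z_0$.
\end{proof}

\subsection{The half-space solution}

Let $\rho=(x_n^2+y^2)^{1/2}$ and $P=\big((\rho+x_n)/2\big)^s$, the extension of $(x_n)_+^s$. Then $\partial_\rho P=\partial_nP=sP/\rho$, and $|\nabla P|^2=2s^2P^2/(\rho(\rho+x_n))$. Applying \eqref{flux} on $\{\rho>\eps\}$, we find
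\begin{equation}\label{BP}
\cB(P;\Xi)=\Gamma(1+s)^2\int_{\{x_n=0\}}\xi_n .
\end{equation}
Suppose that $\alpha>0$ and that $(\alpha P,\chi)$ satisfies (S2). By \eqref{BP}, $\chi-\Gamma(1+s)^2\alpha^2\mathbf 1_{\{x_n>0\}}$ is constant. Hence $\alpha=\alpha_s:=1/\Gamma(1+s)$ and $\chi=\mathbf 1_{\{x_n>0\}}$. We call this pair and its images under rigid motions \emph{half-space solutions}.

\begin{lemma}\label{half}
Let $V\in H^1_{loc}\cap L^\infty_{loc}$ be nonnegative, nonzero, and homogeneous of degree $\kappa\ge s$. Assume one of the following:
\begin{itemize}
\item[(a)] $V$ is harmonic outside $\{x_n\le0,\,y=0\}$;
\item[(b)] $\kappa=s$, $V$ satisfies \eqref{outer}, and $V=0$ on $\{x_n\le0,\,y=0\}$.
\end{itemize}
Then $V=\alpha P$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
We work on $\partial^+B_1$, and put $\ell_\kappa=\kappa(\kappa+n-2s)$. In case (a), test the equation of $V$ with $P$ and that of $P$ with $V$. This gives
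\[
(\ell_\kappa-\ell_s)\int_{\partial^+B_1}VP\,dm+c\int_{\partial B_1\cap\{x_n<0\}}|x_n|^{-s}\,V=0,\qquad c>0 .
\]
So $\kappa=s$, and $V$ vanishes on $\{x_n\le0,\,y=0\}$. In both cases, then, $V$ vanishes on this set and has Rayleigh quotient $\ell_s$. The positive function $P$ is an eigenfunction with this Dirichlet condition and eigenvalue $\ell_s$. Hence $\ell_s$ is the first eigenvalue, which is simple.
\end{proof}

In particular, a nonzero $s$-homogeneous solution has a nonzero trace. If it depends on only one horizontal variable, it is a half-space solution.

\subsection{Compactness and optimal regularity}

\begin{lemma}\label{compact}
Let $(U_k,\chi_k)$ be solutions and let $c_k\ge c>0$. If the functions $U_k/c_k$ are locally uniformly bounded, then a subsequence converges locally uniformly, and strongly in $H^1_{loc}$, to some $V$ satisfying \textup{(S1)}. If $c_k\equiv1$, then also $\chi_k\to\chi$ in $L^1_{loc}$, and $(V,\chi)$ satisfies \textup{(S2)}.
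\end{lemma}

\begin{proof}
By \eqref{log} and interior estimates, $V_k=U_k/c_k$ is locally equicontinuous. Its limit satisfies (S1). By \eqref{outer},
\begin{equation}\label{strong}
\int\phi|\nabla V_k|^2dm=-\int V_k\nabla V_k\cdot\nabla\phi\,dm\longrightarrow-\int V\nabla V\cdot\nabla\phi\,dm=\int\phi|\nabla V|^2dm ,
\end{equation}
so the convergence is strong.

For $c_k\equiv1$ we follow Allard's strong constancy lemma \cite{All}. Taking $\Xi=\zeta(y)\xi(x)$ in \eqref{inner} gives $\nabla\chi_k=\dvg A_k+b_k$, where $A_k$ and $b_k$ converge in $L^1_{loc}$. Let $\chi$ be a weak-$*$ limit of $\chi_k$, let $\eta$ be a cut-off function, and put $f_k=\eta(\chi_k-\chi)$. Then
\[
\nabla f_k=\dvg A_k'+b_k'+(\chi_k-\chi)\nabla\eta,\qquad A_k',\,b_k'\to0\ \text{ in }L^1 .
\]
Now write $f_k=\Delta^{-1}\dvg\nabla f_k$. The first contribution tends to zero in measure by the weak $(1,1)$ estimate. The other two tend to zero in $L^1_{loc}$, since $\Delta^{-1}\dvg$ has a locally integrable kernel. As $f_k$ is bounded, $f_k\to0$ in $L^1$.
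\end{proof}

\begin{lemma}\label{touch}
Let $(U,\chi)$ be a solution, $B_R(z)\subset\Omega$, and $x\in Z\cap\partial B_R(z)$. Then $(U_{x,r},\chi_{x,r})$ converges to a half-space solution as $r\to0$, and $u(z)\le CR^s$.
\end{lemma}

\begin{proof}
The Harnack inequality and the Hopf lemma give
\begin{equation}\label{hopf}
u\ge c\,u(z)\,(1-|\cdot-z|/R)^s\quad\text{in }B_R(z).
\end{equation}
So $h(r)$, centered at $x$, is bounded below as $r\to0$. By (S3) and \eqref{weiss}, $W$ and $rh'$ are bounded for $r\le1$.

Let $r_k\to0$ and $c_k=h(r_k)^{1/2}$. By Lemma \ref{compact}, a subsequence of $U_{x,r_k}/c_k$ has a nonzero limit. This limit is $s$-homogeneous by \eqref{weiss}, and it is harmonic across a half-space. By Lemma \ref{half} it is a multiple of $P$, up to a rotation. If $c_k\to\infty$, then \eqref{inner} would give $\cB(P;\cdot)=0$, against \eqref{BP}. So $c_k$ is bounded, and the limit of $(U_{x,r_k},\chi_{x,r_k})$ is a half-space solution, oriented by the ball. Comparing it with \eqref{hopf} gives $c\,u(z)R^{-s}\le\alpha_s$.
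\end{proof}

The optimal regularity below is the counterpart of the Lipschitz estimates for stationary solutions of the local problem in \cite{DHN,Res}.

\begin{proposition}\label{basic}
Let $(U,\chi)$ be a solution.
\begin{itemize}
\item[(i)] We have $u\le Cd^s$ and $\|U\|_{C^s(B_1^+(x))}\le C(1+\|U\|_{L^\infty(B_2^+(x))})$. Limits of solutions in Lemma \ref{compact} are solutions, and $\limsup_k\Theta_k(x_k)\le\Theta(x)$ if $x_k\to x$.
\item[(ii)] Every blow-up $(U_0,\chi_0)$ at $x\in Z$ is an $s$-homogeneous solution, with $\int_{B_1}\chi_0=\Theta(x)$.
\item[(iii)] $\Theta\ge|B_1|/2$ on $F$. In the interior of $Z$, $\chi$ is locally constant and $\Theta=|B_1|\chi$.
\item[(iv)] If $\Theta(x)=|B_1|$, the only blow-up at $x$ is $(0,1)$. If $x\in F$ and $\Theta(x)<|B_1|$, every blow-up at $x$ has a nonzero trace.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Lemma \ref{touch} gives $u\le Cd^s$. Since $|\nabla u|\le Cu/d$ in $\Omega$, we get $u\in C^s$. For a cut-off function $\eta$, the function $U-\Ext(\eta u)$ is locally $y^{2s}$ times a smooth function, and the bound on $U$ follows. For a $C^s$ limit, $h$ is bounded at zero points, so (S3) holds. The last claim follows because $W$ is monotone and passes to the limit.

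(ii) This follows from \eqref{weiss}, since $D=sH$ for $s$-homogeneous solutions.

(iii) Points with an interior tangent ball are dense in $F$, and there $\Theta=|B_1|/2$. Now use upper semicontinuity. Near the interior of $Z$ the flux \eqref{flux} vanishes, so $\nabla\chi=0$ by \eqref{inner}.

(iv) If $U_0\not\equiv0$, then $\{u_0>0\}$ has an interior tangent ball, so $\chi_0\not\equiv1$ by Lemma \ref{touch}. If $U_0\equiv0$, then $\chi_0$ is constant, so $\Theta(x)\in\{0,|B_1|\}$.
\end{proof}

\subsection{Regular and degenerate points}

A point of $F$ is \emph{regular} if some blow-up there is a half-space solution. The closed set of \emph{degenerate} points is
\[
\Sigma=\{x\in\R^n:\ \Theta(x)=|B_1|\}\subset Z.
\]
We need the following result of De Silva, Savin and Sire \cite[Theorems 1.1 and 5.1]{DSS}. The $C^\infty$ conclusion is due to Lyu \cite[Theorem 1.3]{Ly}.

\begin{theorem}\label{DSSL}
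There is $\bar\eps=\bar\eps(n,s)>0$ with the following property. Let $U/\alpha_s$ be a viscosity solution of the thin one-phase problem in the unit ball, in the sense of \cite[Definition 2.3]{DSS}. If $B_1\cap\{x_n\le-\bar\eps\}\subset Z\cap B_1\subset\{x_n\le\bar\eps\}$, then $F\cap B_{1/2}$ is a $C^\infty$ graph with a universal $C^{1,\gamma}$ bound, for some $\gamma>0$.
\end{theorem}

\begin{lemma}\label{flat}
Let solutions $(U_k,\chi_k)$ converge to a half-space solution, and let $R>0$. For large $k$, the set $F_k\cap B_R$ is a smooth hypersurface, contained in a $1$-Lipschitz graph, and consists of regular points.
\end{lemma}

\begin{proof}
Let the limit be $\alpha_sP$, and work in a large fixed ball. There $\Theta_k<|B_1|$ for large $k$, by Proposition \ref{basic}(i). At a point of $F_k$ with a tangent ball from either side, the blow-up is a half-space solution. This is Lemma \ref{touch} for balls in $\Omega_k$. For balls in $Z_k$, use Proposition \ref{basic}(iv) and Lemma \ref{half}(b). By the Hopf lemma, no strict comparison function can touch $U_k/\alpha_s$ at a free boundary point. So $U_k/\alpha_s$ is a viscosity solution.

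Given $\eps>0$, we have $u_k>0$ on $\{x_n\ge\eps\}$ for large $k$. The limit has $\Theta=0$ on $\{x_n<0\}$, so $F_k$ misses $\{x_n\le-\eps\}$ by Proposition \ref{basic}(i) and (iii). Since $\chi_k\to0$ there, $u_k=0$ on that set. Now apply Theorem \ref{DSSL} and interpolate.
\end{proof}

Thus $\Omega$ is a smooth domain near each regular point, and $\chi=\mathbf 1_\Omega$ a.e.\ nearby. By \cite{Gr,AR}, $u/d^s$ is smooth up to the boundary there, with boundary value $\alpha_s$. It follows that $U_{x,r}$ converges to a half-space solution as $r\to0$, uniformly for $x$ in compact sets of regular points.

\begin{lemma}\label{global}
In cases \textup{(T)} and \textup{(C)}, $F\cup\Sigma$ is compact, and $\|U\|_{C^s(B_1^+(x))}$ is bounded in $x$. In case \textup{(T)}, $\Omega$ is bounded. In case \textup{(C)}, $Z$ is compact, $\chi=0$ a.e.\ in its interior, and for large $|x|$
\[
v\asymp|x|^{2s-n},\qquad|D^jv|\le C|x|^{2s-n-j}\quad(j=1,2).
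\]
\end{lemma}

\begin{proof}
Since $U$ is subharmonic and $v\in L^{2n/(n-2s)}$, the norms $\|U\|_{L^\infty(B_2^+(x))}$ are bounded. Proposition \ref{basic}(i) gives the $C^s$ bound.

In case (T), $\limsup_{|x|\to\infty}W(x,r)\le Cr^{2s}$, because $\cE(v)$ and $\int\chi$ are finite. Taking $r$ small shows that $F\cup\Sigma$ is bounded. As $|\Omega|<\infty$, so is $\Omega$.

In case (C), uniform continuity gives $v\to0$ at infinity. So $Z$ is compact, and $v$ is the Riesz potential of a nonnegative measure on $Z$. If $\chi=1$ a.e.\ in a ball, then $E$ is null in that ball, so $U$ is harmonic and positive there. Now use Proposition \ref{basic}(iii).
\end{proof}

\section{Boundary estimates away from degenerate points}\label{s3}

In this section and the next, $(U,\chi)$ is the solution of case (T) or (C). Our aim here is to prove \eqref{idea}.

\subsection{Tubular neighborhoods of the boundary}

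Let $K\subset F\setminus\Sigma$ be compact. Let $K_t$ be the set of $x\in K$ for which the following fails: $F\cap B_t(x)$ consists of regular points and lies in a $1$-Lipschitz graph. These sets increase with $t$. We denote by $\mathcal N_\tau$ the $\tau$-neighborhood of a set.

\begin{proposition}\label{tube}
There are $c,C,d_0>0$, depending on $K$ and $U$, such that:
\begin{itemize}
\item[(i)] $u(z)\ge c\,d(z)^s$ if $z\in\Omega$, $d(z)\le d_0$, and $z$ has a nearest boundary point in $K$;
\item[(ii)] $|\mathcal N_\tau(K_t)|\le C\tau\sqrt t$ and $|\mathcal N_\tau(K)|\le C\tau$, for $0<\tau\le t\le1$.
\end{itemize}
In particular, $|F\setminus\Sigma|=0$.
\end{proposition}

\begin{proof}
By compactness and monotonicity there are $\eta,r_0>0$ with
\begin{equation}\label{pinch}
|B_1|/2\le W(x,r)\le|B_1|-\eta\qquad\text{for }x\in K,\ r\le r_0 .
\end{equation}

(i) Otherwise there are points $z_k$ with $d(z_k)\to0$ and $u(z_k)/d(z_k)^s\to0$. Rescale by $d(z_k)$ around the nearest points in $K$. The limit is harmonic across a unit ball and vanishes at its center, so it is zero. Its phase is therefore constant, and it equals $1$ on that ball. This contradicts \eqref{pinch}.

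(ii) \textbf{Step 1.} Fix $\theta\in(0,\frac14)$. We claim that there is $\eps>0$ such that, for $x\in K$ and $r\le\eps r_0$, the set
\[
\{z\in K_r\cap B_r(x):\ W(z,r/\eps)-W(z,\eps r)\le\eps\}
\]
lies within $\theta r$ of an affine subspace of dimension $n-2$.

If not, there are $\eps_k\to0$, $x_k$, $r_k$, and $n$ points $z_k^0,\dots,z_k^{n-1}$ of the corresponding sets, each at distance at least $\theta r_k$ from the affine span of the previous ones. A limit of $U_{x_k,r_k}$ is then $s$-homogeneous about $n$ affinely independent points, so it depends on one horizontal variable. It is nonzero by \eqref{pinch}, and hence a half-space solution. By Lemma \ref{flat}, $z_k^0\notin K_{r_k}$ for large $k$, a contradiction.

\textbf{Step 2.} Let $r_j=\theta^j$. Call $j$ \emph{bad} for $z\in K$ if $r_j>\eps r_0$, or if $W(z,r_j/\eps)-W(z,\eps r_j)>\eps$. By \eqref{pinch}, each $z$ has at most $N=N(\theta)$ bad indices. Divide $K_{r_l}$ into at most $(l+1)^N$ classes, according to the bad indices below $l$.

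We cover each class by balls of radius $r_j$ centered in $K$, inductively in $j$. Passing from $j$ to $j+1$ multiplies their number by at most $C_n\theta^{2-n}$ if $j$ is not bad, by Step 1, and by at most $C_n\theta^{-n}$ otherwise. Choose $\theta$ with $C_n\le\theta^{-1/4}$. It follows that $K_t$ is covered by $Ct^{3/2-n}$ balls of radius $t$.

\textbf{Step 3.} Step 2 gives $|\mathcal N_\tau(K_\tau)|\le C\tau^{3/2}$. For $r\ge\tau$, the set $K_{2r}\setminus K_r$ is covered by $Cr^{3/2-n}$ pieces of Lipschitz graphs of size $r$. So its $\tau$-neighborhood has measure at most $C\tau\sqrt r$. Summing over dyadic $r\le t$ gives the first bound. The second follows because $K\setminus K_1$ lies in finitely many such pieces.
\end{proof}

\subsection{An approximate semilinear equation}

Fix a smooth concave function $\vartheta$ with $\vartheta(t)=t$ for $t\le1$ and $\vartheta(t)=2$ for $t\ge3$. Put $\vartheta_\eps(t)=\eps\vartheta(t/\eps)$. Define $\Psi:(0,\infty)\to\R$ by the one-dimensional identity
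\[
\Ls\big[\vartheta(\alpha_st_+^s)\big]=\Psi(\alpha_st^s)\qquad\text{for }t>0 .
\]
Then $\Psi$ is continuous, and $|\Psi(t)|\le Ct^{-2}$ for $t\ge1$. Let $\Psi_\eps(t)=\eps^{-1}\Psi(t/\eps)$ for $t\le\frac12$, and $\Psi_\eps(t)=0$ for $t>\frac12$.

\begin{proposition}\label{error}
For every open set $\cO\supset\Sigma$,
\[
\lim_{\eps\to0}\int_{\{u>\eps\}\setminus\cO}|\nabla u|\,\big|\Ls\vartheta_\eps(u)-\Psi_\eps(u)\big|\,dx=0 .
\]
\end{proposition}

\begin{proof}
Choose a compact set $K\subset F\setminus\Sigma$ and a small $d_0$ such that all points outside $\cO$ with $d\le d_0$ have their nearest boundary points in $K$.

On $\Omega\cap\{d\ge d_0\}$ we have $u\ge c$. For small $\eps$ it follows that $|\Ls\vartheta_\eps(u)|\le C\eps(1+|x|)^{-n-2s}$ there, while $\Psi_\eps(u)$ is $O(\eps)$ and has bounded support. So this region contributes $O(\eps)$.

Now let $d\le d_0$, and put $\delta=\eps^{1/s}$. If $u>\eps$, then $d\ge c\delta$. The Harnack inequality gives $|D^ju|\le Cu/d^j$. Hence $|D^2\vartheta_\eps(u)|\le C\eps d^{-2}$, and since $0\le\vartheta_\eps(u)\le2\eps$ everywhere, $|\Ls\vartheta_\eps(u)|\le C\eps d^{-2s}$. By Proposition \ref{tube}(i), $\Psi_\eps(u)$ satisfies the same bound. The integrand is therefore at most $C\eps d^{-1-s}$.

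Fix $R$ large and $t$ small. We split the region into three parts and use Proposition \ref{tube}(ii).
\begin{itemize}
\item The points with $d>R\delta$ contribute at most $CR^{-s}$.
\item The points with $d\le R\delta$ and a nearest point in $K_t$ contribute at most $CR\sqrt t$.
\item The other points have $c\delta\le d\le R\delta$, and a nearest point $x$ in a compact set of regular points. The functions $u_{x,\delta}$ converge to rotations of $\alpha_s(x_n)_+^s$, uniformly in $x$. The convergence is locally uniform in $\R^n$, and locally $C^2$ in the open half-space. Since $\vartheta$ is bounded, the definition of $\Psi$ shows that the integrand is $o(\delta^{-1})$. These points have total measure at most $CR\delta$.
\end{itemize}
Let $\eps\to0$, then $t\to0$, then $R\to\infty$.
\end{proof}

\section{Moving planes through singular points}\label{s4}

For a unit vector $e$ and $\mu\in\R$, let $x^\mu$ be the reflection of $x$ across $\{x\cdot e=\mu\}$. The main result of this section is the following.

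\begin{proposition}\label{planes}
If $\Sigma=\emptyset$, then $v$ is radial and nonincreasing about some point. If $\Sigma\neq\emptyset$, then for every unit vector $e$ and every $\mu\ge\max_{x\in\Sigma}x\cdot e$,
\begin{equation}\label{refl}
v(x)\le v(x^\mu)\qquad\text{whenever }x\cdot e>\mu .
\end{equation}
\end{proposition}

\subsection{An identity for segments}

Let $e=e_1$ and $x=(x_1,x')$. For $0<t<\sup v$, the level set $\{v=t\}$ is a compact subset of $\Omega$, where $v$ is smooth. By Sard's theorem on each line, for a.e.\ $(x',t)$ the set $\{v(\cdot,x')>t\}$ is a finite union of open segments, and $\partial_1v\neq0$ at their endpoints.

For such a segment $S$, let $a_S$ and $b_S$ be its left and right endpoints, $t_S$ its level, and $m_S$ the first coordinate of its midpoint. Define a measure $\varrho$ on segments by
\[
\int f\,d\varrho=\iint\sum_{S}f(S)\,dt\,dx',\qquad\text{and put}\qquad\cA_\mu=\{S:\ m_S>\mu\}.
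\]

\begin{lemma}\label{segments}
Suppose that $\varrho$-a.e.\ $S\in\cA_\mu$ has both endpoints outside an open set $\cO\supset\Sigma$. Then either $\cA_\mu$ or its complement is $\varrho$-null.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $w=\beta(v)$, where $\beta$ is smooth and nondecreasing, $\beta(0)=0$, and $w\in C_c^\infty(\R^n)$. Put $d\varrho_\beta=\beta'(t_S)\,d\varrho$ and
\[
\mathcal J(f)=\int_{\cA_\mu}\big(f(b_S)-f(a_S)\big)\,d\varrho_\beta(S).
\]
By the area formula, $|\mathcal J(f)|\le\int_{\R^n\setminus\cO}|\partial_1w|\,|f|$. Moreover $\mathcal J(f)=0$ whenever $f$ is a function of $v$, since both endpoints have the same level.

Let $k_\tau(x)=e^{-\tau|x|^2}$ and $L_\tau w=\|k_\tau\|_{L^1}w-k_\tau*w$. The layer-cake formula gives
\[
\mathcal J(L_\tau w)=\int_{\cA_\mu}\int\Phi_\tau(S,S')\,d\varrho_\beta(S')\,d\varrho_\beta(S),\qquad\Phi_\tau(S,S')=-\int_S\int_{S'}\partial_1k_\tau(x-z)\,dz_1\,dx_1 .
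\]
This converges absolutely, because $\int|S|\,d\varrho_\beta=\int w$. The kernel $\Phi_\tau$ is antisymmetric, so the pairs in $\cA_\mu\times\cA_\mu$ cancel.

We claim that $\Phi_\tau(S,S')>0$ if $c:=m_S-m_{S'}>0$. Indeed, $x_1-z_1$ has density $q(\cdot-c)$, where $q$ is even, compactly supported and nonincreasing on $[0,\infty)$. Thus
\[
\Phi_\tau(S,S')=\int_0^\infty\big(q(r-c)-q(r+c)\big)\,|\partial_1k_\tau(r,x'-z')|\,dr>0 .
\]
Now $\Ls w=c_0\int_0^\infty L_\tau w\,\tau^{n/2+s-1}d\tau$ with $c_0>0$, and the integral converges uniformly. Set $\Phi=c_0\int_0^\infty\Phi_\tau\,\tau^{n/2+s-1}d\tau$, which is positive on $\cA_\mu\times\cA_\mu^c$. For every bounded $f$ we obtain
\begin{equation}\label{key}
\iint_{\cA_\mu\times\cA_\mu^c}\Phi\,d\varrho_\beta\,d\varrho_\beta\le\int_{\R^n\setminus\cO}|\partial_1w|\,\big|\Ls w-f(v)\big| .
\end{equation}

\textbf{Step 2.} In case (T), take $w=u-\vartheta_\eps(u)$. Then $\Ls w=1-\Ls\vartheta_\eps(u)$ in $\Omega$. With $f(v)=1-\Psi_\eps(u)$ on $\{u>\eps\}$, the right side of \eqref{key} tends to zero by Proposition \ref{error}.

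In case (C), where $u=1-v$, take
\[
w=v-\vartheta_\sigma(v)+\vartheta_\eps(u)-2\eps,\qquad f(v)=\Psi_\eps(u)\ \text{ on }\{u>\eps\},
\]
with $\sigma$ and $\eps$ small. In $\Omega$ we have $\Ls w=\Ls\vartheta_\eps(u)-\Ls\vartheta_\sigma(v)$. Let $R=\sigma^{-1/(n-2s)}$. By Lemma \ref{global}, $|\Ls\vartheta_\sigma(v)|\le C\sigma R^{-2s}$ and $\int|\nabla w|\le C_\eps R^{2s}$. So the new term contributes at most $C_\eps\sigma$. We let $\sigma\to0$ and then $\eps\to0$, and again the right side of \eqref{key} tends to zero.

In both cases $\beta'\to1$ on $(0,\sup v)$. Fatou's lemma gives $\iint_{\cA_\mu\times\cA_\mu^c}\Phi\,d\varrho\,d\varrho=0$.
\end{proof}

\subsection{The reflection inequality}

\begin{proof}[Proof of Proposition \ref{planes}]
Let $e=e_1$, and let $\lambda\in(-\infty,\infty]$ be the $\varrho$-essential supremum of $m_S$. Suppose that $\mu\ge\lambda$ and $m_S\le\lambda$. If $x\in S$ and $x_1>\mu$, then $x^\mu\in S$. Integrating over the levels, we get \eqref{refl} for all $\mu\ge\lambda$.

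Assume that $\Sigma\subset\{x_1<\lambda\}$, which includes the case $\Sigma=\emptyset$. We claim that there are $\mu_0<\lambda$ and an open set $\cO\supset\Sigma$ containing no endpoint of a segment with $\mu_0<m_S\le\lambda$.

Otherwise there are segments $S_k$ with $m_{S_k}\to\lambda$ and with an endpoint converging to some $p\in\Sigma$. This must be the left endpoint. Then $u(b_{S_k})=u(a_{S_k})\to0$. By Lemma \ref{global} the points $b_{S_k}$ stay bounded. So $\lambda<\infty$, and $b_{S_k}\to p^\lambda\in F$. Since $p^\lambda$ lies in $\{x_1>\lambda\}$, it is not degenerate. We compare $p$ and $p^\lambda$ by means of \eqref{refl}.
\begin{itemize}
\item In case (T), $u(x)\ge u(x^\lambda)$ near $p$. But the blow-up of $u$ vanishes at $p$ and does not vanish at $p^\lambda$, by Proposition \ref{basic}(iv).
\item In case (C), $u(x)\le u(x^\lambda)$ near $p$. The set $\{\chi=0\}$ has positive density at $p^\lambda$. Since $|F\setminus\Sigma|=0$, so does the interior of $Z$. By reflection, the interior of $Z$ has positive lower density at $p$. There $\chi=0$ by Lemma \ref{global}, whereas $\{\chi=1\}$ has density one at $p$.
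\end{itemize}
Both cases are contradictory, and the claim follows.

Let $\mu_0\le\mu<\lambda$. The set $\cA_\mu$ is not null, so its complement is null by Lemma \ref{segments}. Hence $\lambda<\infty$, and $m_S=\lambda$ for a.e.\ $S$. This means that $v$ is symmetric about $\{x_1=\lambda\}$ and nonincreasing away from it. By \eqref{inner}, $U$ determines $\chi$ up to a constant, and $\chi=1$ in $\Omega$. So $\chi$ and $\Sigma$ are symmetric too, which forces $\Sigma=\emptyset$.

Thus, if $\Sigma\ne\emptyset$, then $\lambda\le\max_\Sigma x_1$, and \eqref{refl} holds as stated. If $\Sigma=\emptyset$, we have found a plane of symmetry in every direction. All these planes contain the barycenter of $(v-\frac12\sup v)_+$, so $v$ is radial and nonincreasing.
\end{proof}

\section{Monotone solutions}\label{s5}

Let $(U,\chi)$ now be any solution, and let $O$ be relatively open in the closed half-space. We say that $U$ is \emph{monotone in $O$} if there is a unit vector $e\in\R^n$ such that $\psi:=\partial_eU>0$ in $O\cap\{y>0\}$ and $|\nabla_xU|/\psi$ is locally bounded in $O$. In that case we put
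\[
G=\frac{\nabla_xU}{\psi},\qquad g=\frac U\psi .
\]

\subsection{The linearized equation and a perimeter estimate}

The first identity below is the extension form of the Neumann condition used in \cite{BRW,DS}. We denote by $\nu$ the inner normal to $\Omega$.

\begin{lemma}\label{lin}
Let $U$ be monotone in $O$, and let all points of $F\cap O$ be regular. Then $G$ and $g$ are locally Lipschitz in $O$, with $g=0$ and $G=\nu/(\nu\cdot e)$ on $F$. For every Lipschitz function $\phi$ with compact support in $O$,
\begin{equation}\label{weak}
\int\psi^2\,\nabla G_i\cdot\nabla\phi\,dm=0,\qquad\int\psi^2\,\nabla g\cdot\nabla\phi\,dm=-c_1\int_F(\nu\cdot e)\,\phi\,d\cH^{n-1},
\end{equation}
where $c_1=c_1(s)>0$.
\end{lemma}

\begin{proof}
Away from $F$, the functions $G_i$ and $g$ are smooth up to $\{y=0\}$ and solve $\dvg(y^a\psi^2\nabla\,\cdot\,)=0$, with no flux through $\{y=0\}$.

Near $F$, let $t$ be the signed distance, positive in $\Omega$, and let $\rho=(t^2+y^2)^{1/2}$. We write $\partial_\rho$ for the radial derivative in the half-planes normal to $F$. The rescalings of $U$ converge locally uniformly along $F$ to half-space solutions. Hence $\nu\cdot e\ge c>0$ locally, and as $\rho\to0$,
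\begin{equation}\label{asym}
\psi=(1+o(1))\,s\alpha_s(\nu\cdot e)\frac{P(t,y)}\rho,\qquad\partial_\rho g\to\frac1{s\,\nu\cdot e}.
\end{equation}
Suppose that $f$ is harmonic outside $Z$ and vanishes on the interior of $Z$. On a ball of radius $c\rho$ at distance $\rho$ from $F$, interior estimates then give
\begin{equation}\label{ratio}
|f/\psi|+\rho|\nabla(f/\psi)|\le C\rho^{1-s}\sup|f|,
\end{equation}
where the supremum is over the double ball. Taking $f=U$, we get $|g|\le C\rho$ and $|\nabla g|\le C$.

To estimate $G$, let $0\in F$ and $\nu(0)=e_n$, and let $\tau\perp e_n$ be a unit vector. Put $b=D^2t(0)\tau$, so that $b\perp e_n$. The field
\[
\xi_\tau(x)=\tau+x_nb-(b\cdot x)e_n
\]
generates rigid motions, and $\xi_\tau\cdot\nabla t=O(|x|^2)$. Since $u/t^s$ is smooth, and \emph{constant on $F$}, we find
\[
|\xi_\tau\cdot\nabla u|\le C|x|^2\,t^{s-1}\quad\text{in $\Omega$, near }0 .
\]
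Let $\eta$ be a cut-off function near $0$. The extension commutes with rigid motions, so
\[
f:=\xi_\tau\cdot\nabla_xU=\Ext\big(\xi_\tau\cdot\nabla(\eta u)\big)+O(y^{2s}).
\]
We have $\int_{B_R\cap\Omega}|x|^2t^{s-1}\le CR^{n+1+s}$, and $1+s>2s$. A dyadic decomposition of the Poisson integral therefore gives $|f|\le C\rho^{2s}$ in the region $\rho\ge c|X|$. By \eqref{ratio}, on the normal half-plane at $0$,
\[
|\xi_\tau\cdot G|+\rho\,|\nabla(\xi_\tau\cdot G)|\le C\rho^{1+s}.
\]
On this half-plane $\xi_\tau=\tau+x_nb$ is orthogonal to $e_n$. Recall that $e\cdot G=1$ and that $e$ is transversal to $F$. Letting $\tau$ vary, we first obtain $|\nabla G|\le C$ and $G=e_n/(e_n\cdot e)+O(\rho)$. Then $b\cdot G=O(\rho)$, and we conclude that
\[
|\partial_\rho G|\le C\rho^s .
\]

Finally, integrate by parts on $\{\rho>\eps\}$. By \eqref{asym}, the measures $\psi^2dm$ on $\{\rho=\eps\}$ converge to a constant multiple of $(\nu\cdot e)^2d\cH^{n-1}$ on $F$. The limits of $\partial_\rho G$ and $\partial_\rho g$ give \eqref{weak}.
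\end{proof}

The constant in the next estimate does not depend on the bound for $|G|$.

\begin{corollary}\label{per}
Under the assumptions of Lemma \ref{lin}, every $\eta\in C_c^\infty(O)$ satisfies
\[
c_1\int_F\eta^2\,d\cH^{n-1}\le8\Big(\int U^2|\nabla\eta|^2dm\Big)^{1/2}\Big(\int|\nabla_xU|^2|\nabla\eta|^2dm\Big)^{1/2}.
\]
\end{corollary}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\psi^2dm)$. Testing \eqref{weak} with $\eta^2G_i$ and with $\eta^2g$ gives
\[
\|\eta\nabla G\|\le2\,\||G|\nabla\eta\|,\qquad\|\eta\nabla g\|\le2\,\|g\nabla\eta\|.
\]
Now test the equation of $g$ with $\eta^2|G|$. Since $(\nu\cdot e)|G|=1$ on $F$,
\[
c_1\int_F\eta^2\le\|\eta\nabla g\|\,\big(\|\eta\nabla G\|+2\||G|\nabla\eta\|\big)\le8\,\|g\nabla\eta\|\,\||G|\nabla\eta\|.\qedhere
\]
\end{proof}

\subsection{Regularity of monotone solutions}

\begin{lemma}\label{monreg}
If $U$ is monotone near a point $x\in F\setminus\Sigma$, then $x$ is regular.
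\end{lemma}

\begin{proof}
Suppose not. Consider all the solutions obtained by blowing up at $x$, and then repeatedly at free boundary points that are not regular. By Proposition \ref{basic} they are $s$-homogeneous, have $\Theta\le\Theta(x)<|B_1|$ everywhere, and have nonzero traces. None is a half-space solution. All of them satisfy $|\nabla_xU_0|\le C\partial_eU_0$, so they are monotone everywhere by the strong maximum principle.

Among them, choose $U_0$ whose subspace $\Pi\subset\R^n$ of translation invariance has the largest dimension. A blow-up of $U_0$ at a point $z\notin\Pi$ is invariant along both $\Pi$ and $z$. So all free boundary points of $U_0$ outside $\Pi$ are regular.

Let $\pi$ be the projection onto $\Pi$. Let $\phi=\phi_1(|X-\pi X|)\,\phi_2(\pi X)\ge0$, with $\phi_1\in C_c^\infty(0,\infty)$ and $\phi_2\in C_c^\infty(\Pi)$. The quotient $G$ of $U_0$ is $0$-homogeneous and $\Pi$-invariant, so $\nabla G_i\cdot\nabla\phi=0$. Testing \eqref{weak} with $\phi G_i$ gives $\int\psi^2|\nabla G|^2\phi\,dm=0$. Hence $G$ is constant, and $U_0$ depends on one horizontal variable. It is therefore a half-space solution, a contradiction.
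\end{proof}

\subsection{Degenerate points at the edge of a monotone region}

\begin{proposition}\label{nodeg}
Let $(U,\chi)$ be a solution that is monotone in $\{x_n>0,\ y\ge0\}$, and suppose that $\Sigma\subset\{x_n\le0\}$. Then $0\notin\Sigma$.
\end{proposition}

\begin{proof}
Assume that $0\in\Sigma$, and center $H,D,I,M$ at $0$.

\textbf{Step 1: A normalized blow-up.} Since $W\ge|B_1|$, the frequency $N=(D-M)/H$ satisfies $N\ge s$, that is, $D-sH\ge M$. By \eqref{ids},
\[
rN'=\frac2{H^2}\big(IH-D^2+M(D-sH)\big)\ge\frac2{H^2}\big(IH-D^2+M^2\big).
\]
The last bracket is at least $M^2$, and it equals $H\,r^{2s-n-1}\int_{\partial^+B_r}(r\partial_rU-NU)^2dm$. So $N$ decreases to some $\kappa\ge s$ as $r\to0$, and
\begin{equation}\label{MH}
\int_0^1\Big(\frac MH\Big)^2\frac{dr}r<\infty .
\end{equation}
Since $rH'/H=2N+2M/H$, it follows that $H(2r)\le CH(r)$ for small $r$.

Let $r_k\to0$, and set
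\[
(U_k,\chi_k)=(U_{0,r_k},\chi_{0,r_k}),\qquad c_k=h(r_k)^{1/2},\qquad V_k=U_k/c_k .
\]
By Proposition \ref{basic}(iv), $c_k\to0$. By doubling and subharmonicity, $V_k$ is bounded in $L^\infty_{loc}\cap H^1_{loc}$. A subsequence converges weakly to some $V\ge0$ that is harmonic in $\{y>0\}$. The limit is nonzero by compactness of the trace on $\partial^+B_1$, and it is $\kappa$-homogeneous by the formula for $N'$.

By \eqref{MH} and doubling, $c_k^{-2}(1-\chi_k)\to0$ in $L^1_{loc}$. Hence \eqref{inner} gives
\begin{equation}\label{B0}
\cB(V_k;\Xi)=c_k^{-2}\int(1-\chi_k)\dvg\xi\longrightarrow0 .
\end{equation}

\textbf{Step 2: $V$ is harmonic across $\{x_n>0\}$.} By Lemma \ref{monreg}, $F_k$ is smooth in $\{x_n>0\}$, and $\chi_k=\mathbf 1_{\Omega_k}$ a.e.\ there. Let $B$ be a ball with $4B\subset\{x_n>0\}$. By Corollary \ref{per} and the relative isoperimetric inequality,
\begin{equation}\label{small}
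\cH^{n-1}(F_k\cap2B)\le Cc_k^2,\qquad|Z_k\cap2B|\le Cc_k^2 .
\end{equation}

Let $\sigma_k\ge0$ be the measure on $Z_k$ defined by $\int\nabla U_k\cdot\nabla\Phi\,dm=-\int\Phi\,d\sigma_k$. The functions $U_k$ are locally bounded in $C^s$, uniformly in $k$. This gives $\sigma_k(B_r)\le Cr^{n-s}$ for balls centered on $F_k$, so $\sigma_k$ does not charge the smooth hypersurface $F_k\cap B$.

Let $\eta$ be a cut-off function in $2B$ that equals $1$ on $\frac32B$. Near $B$, the function $U_k-\Ext(\eta u_k)$ is $y^{2s}$ times a uniformly smooth function. Hence, at an interior point $x\in B$ of $Z_k$, the density of $\sigma_k$ is at most
\[
C+C\int_{2B}\frac{u_k(z)}{|x-z|^{n+2s}}\,dz\le C+C\int_{2B}\frac{|\chi_k(x)-\chi_k(z)|}{|x-z|^{n+s}}\,dz .
\]
We integrate over $Z_k\cap B$, and use the embedding $BV(2B)\subset W^{s,1}(2B)$ together with \eqref{small}. This yields $\sigma_k(B)\le Cc_k^2$. The corresponding measure for $V_k$ is $\sigma_k/c_k$, and it tends to zero on $B$. So $V$ is harmonic across $B$.

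\textbf{Step 3: Conclusion.} By Lemma \ref{half}(a), $V=\alpha P$ with $\alpha>0$. In particular $V$ satisfies \eqref{outer}, and the computation \eqref{strong} shows that $V_k\to V$ strongly in $H^1_{loc}$. Then \eqref{B0} gives $\cB(P;\Xi)=0$ for all admissible $\Xi$, which contradicts \eqref{BP}.
\end{proof}

\section{Rigidity of critical sets}\label{s6}

\subsection{Torsion and capacity}

\begin{proof}[Proof of Theorems \ref{thmT} and \ref{thmC}]
Let $(U,\chi)$ be the solution given by Lemma \ref{critical}. Suppose that the compact set $\Sigma$ is not empty. After a translation, $0\in\Sigma\subset\{x_n\le0\}$.

The extension kernel is radially decreasing, so \eqref{refl} also holds for $\Ext v(\cdot,y)$, for each $y>0$. Letting $\mu\uparrow x\cdot e$, we get
\[
\partial_e\Ext v(x,y)\le0\qquad\text{whenever }x\cdot e>\max_{p\in\Sigma}p\cdot e .
\]
On a compact subset of $\{x_n>0\}$, this applies to all $e$ close to $e_n$. Therefore $|\nabla_xU|\le C\psi$ locally in $\{x_n>0\}$, with $\psi=-\partial_nU$ in case (T) and $\psi=\partial_nU$ in case (C). If $\psi$ vanished at a point with $x_n,y>0$, then the strong maximum principle and analyticity would give $\nabla_xU\equiv0$, which is false. So $U$ is monotone in $\{x_n>0,\ y\ge0\}$, contradicting Proposition \ref{nodeg}.

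Hence $\Sigma=\emptyset$, and $v$ is radial and nonincreasing by Proposition \ref{planes}. So $\Omega$ is a ball in case (T), and $Z$ is a closed ball in case (C). Since $\Sigma=\emptyset$, Proposition \ref{basic}(iii) gives $\chi=\mathbf 1_\Omega$ a.e. Thus $E$ is a ball up to a null set.
\end{proof}

\subsection{Domains with a small singular set}

\begin{proof}[Proof of Corollary \ref{cor}]
After a dilation, $c=\alpha_s$. By the maximum principle, $\Omega=\{u>0\}$. Let $U=\Ext u+\frac{\gamma_s}{2s}y^{2s}$ and $\chi=\mathbf 1_\Omega$. Then $U$ satisfies (S1), and $u\in\dot H^s$. Since $U$ is locally $C^s$, we have $\int_{B_r^+(x)}|\nabla U|^2dm\le Cr^n$ for $x\in\partial\Omega$ and $r\le1$.

Along $\partial\Omega\setminus S$, the rescalings of $U$ converge locally uniformly to half-space solutions. Suppose that $\Xi$ vanishes near $S$. Applying \eqref{flux} outside thin tubes around $\partial\Omega$, as in \eqref{BP}, we get $\cB(U;\Xi)=\int_{\partial\Omega}\xi\cdot\nu$. This is \eqref{inner}.

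For a general $\Xi$, cover $S$ by finitely many balls centered on $S$, with $\sum r_i^{n-1}$ small, and cut off $\Xi$ in these balls. The error in \eqref{inner} is at most $C\sum r_i^{n-1}$. So (S2) holds. Condition (S3) holds because $h$ is bounded at zero points.

In case (T), the proof above used only that $(U,\chi)$ is a solution of this form with $\int\chi<\infty$. Hence $\Omega$ is a ball.
\end{proof}

\end{document}
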